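\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{center}
{\Large\bf A short proof that the AF C*-algebras not of Type I\\[3pt]
are isomorphic as Banach spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.2in}
\begin{center}\bf ABSTRACT\end{center}

An elementary proof is given of the theorem, due to Power and to Kirchberg,
that the AF C*-algebras which are not of Type I form a single Banach space
isomorphism class. Two explicit recursions embed any unital AF algebra as a
complemented subspace of any algebra in this class, and the theorem follows on
applying this to a unitised $c_0$-sum. The same formulae give Power's
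isomorphism theorems for the standard, refinement and alternation limit
algebras.

\vspace{.3in}

By an AF C*-algebra we mean the closure, unital or not, of the union of an
increasing sequence of finite-dimensional C*-algebras. Arazy \cite{ara} proved
that an infinite-dimensional limit of full matrix algebras is isomorphic as a
Banach space either to the compact operators or to the Fermion algebra
$F=\varinjlim M_{2^k}$. Power \cite{pow} went on to prove that every AF
C*-algebra which is not of Type I is isomorphic to $F$. Kirchberg \cite{kir}
obtained this independently, for all separable nuclear C*-algebras not of
Type~I, from a deep embedding theorem whose proof was simplified by Wassermann
\cite{was}. For AF algebras the simplest proof known to us is Power's, and we
give a simpler one here.

We keep the plan of Arazy and Power, which is to build a complemented embedding
level by level and then use Pe\l czy\'nski's decomposition method \cite{pel}.
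The Fermion property and the statement of Lemma \ref{key} come from \cite{pow}.
There are three simplifications. First, the embedding and its left inverse are
written down in terms of a single sequence of isometries. This replaces the
theory of compression type maps and the repeated relabelling of matrix units in
\cite{pow}. Secondly, since $c_0(A)$ is itself an AF algebra, the embedding
lemma shows directly that each of two algebras absorbs the other. No model
algebra is needed, and the lemma $F\approx c_0(F)$ of \cite{ara,pow} drops out.
Thirdly, the Fermion property is read off from the definition of Type I,
without using ideals, quotient diagrams or factor representations.

The proof, which occupies Section 1, uses only finite-dimensional linear
algebra and the definitions. Two of its ingredients are small cases of familiar
ideas: identity (\ref{dil}) is a Stinespring dilation \cite{sti}, and
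Lemma \ref{typeI} is an easy form of Glimm's halving argument \cite{gli}.
Section 2 is a supplement on triangular subalgebras.

\section{The Fermion property and complemented embeddings}

A finite-dimensional C*-algebra is a direct sum of algebras $L(H)$, and we call
the Hilbert spaces $H$ its \emph{blocks}. Each element of the algebra acts on
each block. Conversely, an operator on one block is regarded as an element of
the algebra which is zero on the other blocks.

Let $B$ be the closed union of finite-dimensional C*-algebras
$B_1\subseteq B_2\subseteq\cdots$, and let $m>n$. As a $B_n$-module, a block
$H'$ of $B_m$ is an orthogonal sum of copies of blocks of $B_n$ and a subspace
on which $B_n$ acts as zero. Here a \emph{copy} of $H$ is the range of an
isometry $w:H\to H'$ with $bw=wb$ for all $b\in B_n$. The number of copies of
$H$ in the sum is the number of paths from $H$ to $H'$ in the Bratteli diagram.
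We say that $B$, so presented, has the \emph{Fermion property} if, after passing
to a subsequence of $(B_n)$, there are blocks $H_n$ of $B_n$ such that $H_{n+1}$
contains two orthogonal copies of $H_n$. Then $H_{n+i}$ contains $2^i$
orthogonal copies of $H_n$. So by passing to a further subsequence we can
replace ``two'' by any prescribed number depending on $n$.

\begin{lemma}\label{key}
If $A$ is a unital AF C*-algebra and $B$ has the Fermion property, then there
are linear contractions $\gamma:A\to B$ and $\delta:B\to A$ with
$\delta\gamma=\mathrm{id}_A$.
\end{lemma}

\begin{proof}
Write $A$ as the closed union of finite-dimensional C*-algebras
$\C1=A_1\subseteq A_2\subseteq\cdots$. Let $K_n$ be the direct sum of the blocks
of $A_n$, and let $\Delta_n:L(K_n)\to A_n$ take an operator to its block
diagonal part. We may assume that $H_{n+1}$ contains $\dim K_{n+1}$ orthogonal
copies of $H_n$.

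\medskip\noindent\emph{The isometries.}
We define isometries $V_n:K_n\to H_n$, starting with any $V_1$. Given $V_n$,
decompose $K_{n+1}=L_1\oplus\dots\oplus L_k$ into copies of blocks of $A_n$. Let
$u_j:K_{n+1}\to K_n$ be an $A_n$-module map which carries $L_j$ isometrically
onto the corresponding block and vanishes on $L_j^\perp$. Choose $B_n$-module
isometries $w_1,\dots,w_k:H_n\to H_{n+1}$ with orthogonal ranges, and put
\[
V_{n+1}=\sum_j w_jV_nu_j .
\]
This is an isometry because $\sum_j u_j^*u_j=1$. For $a\in A_n$ and $b\in B_n$
we have
\begin{gather}
V_{n+1}^*\,b\,V_{n+1}=\sum_j u_j^*(V_n^*bV_n)u_j=\Delta_n(V_n^*bV_n),
\label{dil}\\
bV_n=V_na\quad\Longrightarrow\quad bV_{n+1}=V_{n+1}a. \label{int}
\end{gather}
In (\ref{dil}) the right side is an element of $A_n$ acting on $K_{n+1}$. The
second equality holds because the range of $u_j$ is a single block, so that
$u_j^*xu_j=u_j^*\Delta_n(x)u_j=u_j^*u_j\Delta_n(x)$ for $x\in L(K_n)$.
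Implication (\ref{int}) holds because the $w_j$ and $u_j$ are module maps.

Every block of $A_n$ occurs among the $L_j$. Summing $u_jau_j^*$ over one index
$j$ for each block therefore defines a contractive $*$-preserving projection
$E_n$ of $A_{n+1}$ onto $A_n$.

\medskip\noindent\emph{The map $\delta$.}
Define contractions $\delta_n:B_n\to A_n$ by
\[
\delta_n(b)=\Delta_n(V_n^*bV_n).
\]
Since $\Delta_{n+1}$ fixes $A_n$, (\ref{dil}) shows that $\delta_{n+1}$ extends
$\delta_n$.

\medskip\noindent\emph{The map $\gamma$.}
Let $q_n=1_{B_n}-V_nV_n^*$. Define $\gamma_n:A_n\to B_n$ by
$\gamma_1(a)=V_1aV_1^*$ and
\[
\gamma_{n+1}(a)=V_{n+1}\,a\,V_{n+1}^*+q_{n+1}\,\gamma_n(E_na)\,q_{n+1}.
\]
The two terms lie in orthogonal corners, so by induction each $\gamma_n$ is a
$*$-preserving contraction. Since $q_nV_n=0$ we have $\gamma_n(a)V_n=V_na$ for
$a\in A_n$, and hence $\delta_n\gamma_n(a)=a$. By (\ref{int}) we also have
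$\gamma_n(a)V_{n+1}=V_{n+1}a$, and likewise for $a^*$. Thus the range of
$V_{n+1}$ reduces $\gamma_n(a)$, and
\[
\gamma_n(a)=V_{n+1}\,a\,V_{n+1}^*+q_{n+1}\,\gamma_n(a)\,q_{n+1}=\gamma_{n+1}(a)
\qquad(a\in A_n).
\]

The maps $\gamma_n$ and $\delta_n$ therefore define contractions on
$\bigcup A_n$ and $\bigcup B_n$. Their continuous extensions are the required
$\gamma$ and $\delta$.
\end{proof}

We write $\approx$ for isomorphism of Banach spaces, and $c_0(A)$ for the
algebra of sequences in $A$ which tend to zero.

\begin{theorem}\label{main}
If the AF C*-algebras $A$ and $B$ have the Fermion property, then $A\approx B$.
\end{theorem}

\begin{proof}
The algebra $c_0(A)$ is the closed union of the algebras
$A_n\oplus\dots\oplus A_n$ ($n$ summands), so its unitisation $C$ is a unital AF
C*-algebra. Lemma \ref{key}, applied to $C$ and $B$, gives
$B\approx C\oplus\ker\delta\approx c_0(A)\oplus X$, where
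$X=\C\oplus\ker\delta$. Hence
\[
B\approx c_0(A)\oplus X\approx A\oplus c_0(A)\oplus X\approx A\oplus B .
\]
By symmetry $A\approx A\oplus B$ as well.
\end{proof}

Recall that a projection $p$ in a von Neumann algebra $M$ is \emph{abelian} if
$pMp$ is commutative, and that $M$ is of Type I if every nonzero central
projection dominates a nonzero abelian projection. A C*-algebra is of Type I if
each of its representations generates such an algebra.

\begin{lemma}\label{typeI}
An AF C*-algebra $B$ which is not of Type I has the Fermion property.
\end{lemma}

\begin{proof}
Cutting a suitable representation by a central projection, we obtain a nonzero
representation $\pi$ such that the weak closure $M$ of $\pi(B)$ has no nonzero
abelian projection. Call a block $H$ \emph{visible} if $\pi(L(H))\ne0$. Visible
blocks exist, so it is enough to show that each of them has two orthogonal
copies in some later visible block.

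Let $H$ be a visible block of $B_n$ and let $e\in L(H)$ be a rank one
projection. Then $\pi(e)\neq0$, so $\pi(e)M\pi(e)$ is not commutative. It is the
weak closure of the increasing union of the algebras $\pi(eB_me)$, $m>n$, so one
of these is not commutative. Now $eB_me$ is the direct sum of the algebras
$L(eH')$, where $H'$ runs over the blocks of $B_m$. Hence $\dim eH'\ge2$ for some
visible $H'$, and $\dim eH'$ is the number of copies of $H$ in $H'$.
\end{proof}

Since $F$ has the Fermion property, Theorem \ref{main} and Lemma \ref{typeI}
give the result we set out to prove.

\begin{corollary}
Every AF C*-algebra which is not of Type I is isomorphic to $F$ as a Banach
space.
\end{corollary}

\begin{remark}
The formulae show that $\gamma$ and $\delta$ are completely positive
contractions. The other maps in the proof of Theorem \ref{main} are also
completely bounded, so the algebras are isomorphic as operator spaces, as is
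known from Kirchberg's work.
\end{remark}

\section{Triangular limit algebras}

The same maps yield Theorems 2.1 and 2.3 of \cite{pow}. Give every block an
ordered orthonormal basis. Call an element \emph{triangular} if it is upper
triangular on each block, and call an isometry \emph{monotone} if it takes basis
vectors to basis vectors and preserves their order. We consider two kinds of
inclusion $A_n\subseteq A_{n+1}$.

\begin{itemize}
\item[(a)] Each block of $A_{n+1}$ is a concatenation of monotone copies of
blocks of $A_n$ and of basis vectors on which $A_n$ acts as zero. These are the
inclusions given by ordered Bratteli diagrams.
\item[(b)] Each block of $A_{n+1}$ is $\C^s\otimes K\otimes\C^t$, ordered
lexicographically, where $K$ is a block of $A_n$ and $A_n$ acts on the middle
factor.
\end{itemize}

Each kind is closed under composition and preserves triangularity. Let $\T(A)$
be the closure of the set of triangular elements of $\bigcup A_n$. Suppose that
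the $A_n$ are full matrix algebras of increasing size, with inclusions of kind
(b). Then $\T(A)$ is a \emph{standard} limit algebra if $t$ is always $1$, a
\emph{refinement} limit algebra if $s$ is always $1$, and a \emph{proper
alternation} algebra if each of $s$ and $t$ exceeds $1$ infinitely often. The
standard limit algebras come under case (i) below.

\begin{theorem}
We have $\T(A)\approx\T(B)$ in each of the following cases.

{\rm(i)} Both systems are of kind {\rm(a)} and have the Fermion property.

{\rm(ii)} Both algebras are refinement limit algebras.

{\rm(iii)} Both algebras are proper alternation algebras.
\end{theorem}

\begin{proof}
Present the unitisation $C$ of $c_0(A)$ by $C_1=\C1$ and
$C_{n+1}=A_n^{\oplus n}+\C1$. The adjoined unit contributes a one-dimensional
block, whose copies fill each new coordinate and each subspace on which $A_n$
acts as zero. So these inclusions are of the same kind as those for $A$, with
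$s=1$ in case (ii), and $\T(C)=c_0(\T(A))+\C1$. If the maps of Lemma \ref{key}
for $C$ and $B$ preserve triangularity, then the proof of Theorem \ref{main}
applies to $\T(A)$ and $\T(B)$.

In that lemma use the monotone copies supplied by (a) or (b), both for the $L_j$
and for the ranges of the $w_j$, and let $V_1$ pick out a basis vector. It is
enough to match the copies so that every $V_n$ is monotone on each block.
Indeed, $E_n$, $\delta_n$ and $\gamma_n$ are then built from maps
$x\mapsto W^*xW$ and $x\mapsto WxW^*$ with $W$ monotone, and from compressions by
the diagonal projections $q_n$. All of these preserve triangularity.

Suppose that $V_n$ is monotone on each block. In case (i), number the $L_j$
within each block from left to right, and take the ranges of $w_1,w_2,\dots$
from left to right in $H_{n+1}$. Then $V_{n+1}$ is monotone on each block.

In the other cases $H_{n+1}=\C^{s'}\otimes H_n\otimes\C^{t'}$. By passing to a
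subsequence we may take $t'$, and in case (iii) also $s'$, as large as we like.
We can therefore assign to each block $\C^s\otimes K\otimes\C^t$ of $C_{n+1}$ a
rectangle $I\times J\subseteq\{1,\dots,s'\}\times\{1,\dots,t'\}$ with $|I|=s$
and $|J|=t$, different blocks receiving disjoint rectangles. Match the copies of
$K$ with the copies of $H_n$ indexed by $I\times J$, preserving the order in
each index. On this block $V_{n+1}$ is a tensor product of three monotone
isometries, and so it is monotone.
\end{proof}

\end{document}
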